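\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\tensor}{\otimes}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Decent intersection without Tor-rigidity]{Decent intersection without Tor-rigidity over local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an admissible local hypersurface, two modules that intersect decently form a $\Tor$-rigid pair. We show that this is false in codimension two. In every dimension we construct a complete intersection with isolated singularity and two modules of finite length with $\Tor_1=0$ and $\Tor_2\neq0$. As an application we find two non-principal ideals in a one-dimensional complete intersection domain whose tensor product is torsion-free. Thus neither rigidity theorem of Huneke and Wiegand extends to complete intersections.
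\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian, and all modules are finitely generated.

Let $M,N$ be modules over a local ring $R$. They \textit{intersect decently} if $M\tensor_RN$ has finite length and $\dim M+\dim N\leq\dim R$. The pair is \textit{rigid} if the vanishing of one $\Tor_i^R(M,N)$ forces the vanishing of all later ones. Auslander and Lichtenbaum (\cite{Au}, \cite{Li}) proved that every pair over a regular local ring is rigid. Over a hypersurface this can fail, but the failure is well understood when the hypersurface is \textit{admissible}, that is, when its completion is cut out in a power series ring over a field or a discrete valuation ring. For such rings Huneke and Wiegand (\cite{HW}, 2.4 and 2.7) proved two theorems:
\begin{enumerate}
\item[(I)] If $M$ and $N$ intersect decently, then $(M,N)$ is rigid.
\item[(II)] If $M\tensor_RN$ is reflexive and one factor has constant rank, then $\Tor_i^R(M,N)=0$ for all $i>0$.
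\end{enumerate}
Dao (\cite{Da1}) derived both from one principle: a pair is rigid whenever Hochster's function $\theta^R$ vanishes on it. In particular, if the singularity is isolated, a module is rigid against all modules as soon as its class in the reduced Grothendieck group is torsion.

Much work has gone into extending this picture to a complete intersection of codimension $c$. Murthy (\cite{Mu}) showed that $c+1$ consecutive vanishing $\Tor$ modules force all later ones to vanish. Under hypotheses involving finite length, Grothendieck groups or isolated singularities, $c+1$ can be lowered to $c$ (\cite{BJ}, \cite{Da2}, \cite{MPSW}). Versions of (II) are known under Serre conditions that grow with $c$ (\cite{HJW}, \cite{Da2}, \cite{CIPW}); see also the survey \cite{CW}. The familiar non-rigid pairs, such as the two branches of $k[[x,y]]/(xy)$, do not show that any of this dependence on $c$ is needed, since they already violate the hypotheses of (I) and (II). So one asks: \textit{does decent intersection, or some vanishing in the Grothendieck group, imply rigidity over every complete intersection?}

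We show that the answer is no, even in the most favorable situation. Let $k$ be an algebraically closed field of any characteristic.

\begin{thm}\label{main}
For every $d\geq0$ there are a local complete intersection $R$ of dimension $d$ with isolated singularity, essentially of finite type over $k$, and $R$-modules $M,N$ of finite length such that
$$\Tor_1^R(M,N)=0\quad\text{and}\quad\Tor_2^R(M,N)\neq0.$$
The ring $R$ is a domain if $d\geq1$, and is factorial if $d\geq4$.
\end{thm}

Modules of finite length intersect every module decently, and their classes in the reduced Grothendieck group are torsion. Hence no pairing on that group with values in $\mathbb Q$ can play the part that $\theta^R$ plays in \cite{Da1}. If only one module is required to have finite length, then (I) already fails for two quadrics in six variables and a module of length $12$ (Theorem \ref{decent} and Example \ref{small}). Statement (II) fails as well:

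\begin{thm}\label{ideals}
There are a one-dimensional local complete intersection domain $R$ and ideals $I,J$ of $R$ such that $I\tensor_RJ$ is reflexive and $\Tor_1^R(I,J)\neq0$. In particular, neither ideal is principal.
\end{thm}

The closest earlier examples live over rings that are not complete intersections. Heitmann (\cite{He}) found a module of projective dimension two that is not rigid against a module of finite length. Constapel (\cite{Co}) found torsion-free tensor products of non-free modules over a one-dimensional Gorenstein domain. Recently Pham and Christensen, Gerko and Iyengar (\cite{Ph}, \cite{CGI}) found such products of the form $I\tensor_RI^*$.

Section \ref{2} collects the facts on low $\Tor$ modules that we need. Section \ref{3} contains the construction. We start with a module on which the defining equations vanish for a trivial reason, and we replace its space of generators by a general subspace. The vanishing of $\Tor_1$ then follows from two open conditions on that subspace, each of which can be checked at its own special point. In Section \ref{4} we perturb the equations and prove Theorem \ref{main}. Section \ref{5} proves Theorem \ref{ideals} and gives further consequences, among them an example like Heitmann's over a factorial complete intersection with isolated singularity.

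Two related problems are not settled here. We cannot arrange $J=I^*$ in Theorem \ref{ideals}, so we do not decide the Huneke--Wiegand conjecture on $M\tensor_RM^*$ for complete intersections. Nor do we decide whether (I) holds for non-admissible hypersurfaces, although Proposition \ref{ramified} proves a special case.

\section{Notation and preliminary results}\label{2}

The length of a module $M$ is $l(M)$, and its Matlis dual is $M^\vee$. For a sequence $z=z_1,\dots,z_n$ we write $K(z;M)$ for the Koszul complex, $\partial$ for its differential and $H_i(z;M)$ for its homology. The exterior generators are $e_1,\dots,e_n$, with $\partial e_j=z_j$. In the graded case each $e_j$ has internal degree $1$.

\medskip
\textbf{Tate's resolution.}

Let $T$ be a local ring. Let $z_1,\dots,z_n$ and $f_1,\dots,f_c$ be regular sequences in $T$ with $f_i=\sum_ja_{ij}z_j$. Put
$$R=T/(f),\qquad N=T/(z),\qquad \alpha_i=\sum_ja_{ij}e_j.$$
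By a theorem of Tate (\cite{Ta}, Theorem 4), $N$ has an $R$-free resolution beginning with
\begin{equation}\label{tate}
\textstyle\bigwedge^3R^n\oplus(R^n)^c\xrightarrow{\ d_3\ }\bigwedge^2R^n\oplus R^c\xrightarrow{\ d_2\ }R^n\xrightarrow{\ \partial\ }R,
\end{equation}
where
$$d_2(w,r)=\partial w+\sum_ir_i\alpha_i,\qquad d_3(w,v)=\Big(\partial w+\sum_i\alpha_i\wedge v_i,\ (\partial v_i)_i\Big).$$
For an $R$-module $M$, multiplication by $\alpha_i$ anticommutes with $\partial$ on $K(z;M)$, so it acts on Koszul homology.

\begin{lem}\label{lowtor}
In this situation, for every $R$-module $M$:
\begin{enumerate}
\item $\Tor_1^R(M,N)\cong H_1(z;M)/\sum_i\alpha_iH_0(z;M)$.
\item $H_2(z;M)/\sum_i\alpha_iH_1(z;M)$ embeds in $\Tor_2^R(M,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Tensor (\ref{tate}) with $M$. Part (1) is immediate. A cycle $w\in K_2(z;M)$ gives a cycle $(w,0)$. This is a boundary exactly when $w=\partial w'+\sum\alpha_i\wedge v_i$ for some $w'$ and some cycles $v_i$, which proves (2).
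\end{proof}

Note that the two quotients in the lemma depend only on the action of the elements $a_{ij}$ and $z_j$ on $M$.

\medskip
\textbf{A linearly presented module.}

Fix $n\geq2$ and $u\geq1$, and put $m=nu+1$. Let $S=k[z_1,\dots,z_n]$, and let $U$ be the $k$-vector space with basis $e_1,\dots,e_n$. Define $E$ to be the graded $S$-module with generators $g_1,\dots,g_m$ in degree $0$ and relations
$$\sum_{j=1}^nz_j\,g_{s+j-n}=0\qquad(1\leq s\leq m+n-1).$$
Here $g_t=0$ unless $1\leq t\leq m$.

\begin{lem}\label{linear}
The module $E$ has finite length, and:
\begin{enumerate}
\item $H_1(z;E)$ is concentrated in internal degree $1$.
\item $H_2(z;E)$ is nonzero in internal degree $m+1$.
\item There is a subspace $V\subset E_0$ of dimension $(n-1)u$ such that $\partial:U\tensor V\to E_1$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Evaluate the presentation matrix at a nonzero point of $k^n$. Its transpose becomes the matrix of multiplication by a nonzero polynomial in one variable, acting on polynomials of degree less than $m$. So it has rank $m$, and $E$ is supported at the origin.

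Since $H_i(z;E)=\Tor_i^S(E,k)$, part (1) holds because the relations are linear. The maximal minors of our $m\times(m+n-1)$ matrix generate an ideal of grade $n$, the largest possible value. Therefore the Buchsbaum--Rim complex is the minimal resolution of $E$ (\cite{Ei}, Theorem A2.10). Its second term is $S(-m-1)^{\binom{m+n-1}{m+1}}$, which gives (2).

For (3), let $V$ be spanned by the $g_t$ with $t\not\equiv1\pmod n$. There are $m-(u+1)=(n-1)u$ of them. The kernel of $U\tensor E_0\to E_1$ is spanned by the elements $\rho_s=\sum_je_j\tensor g_{s+j-n}$. Exactly one of the integers $s+1-n,\dots,s$ is congruent to $1$ modulo $n$. Call it $t$. Because $m\equiv1\pmod n$, we have $1\leq t\leq m$. Thus $\rho_s\equiv e_{t+n-s}\tensor g_t$ modulo $U\tensor V$. Different values of $s$ give different basis vectors of $U\tensor(E_0/V)$, so the kernel meets $U\tensor V$ only in $0$.
\end{proof}

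\section{Decent pairs that are not rigid}\label{3}

In this section $n$ and $c$ are integers with
$$n\geq2,\qquad n/2<c\leq n.$$
Let $A=k[a_{ij},z_j: 1\leq i\leq c,\ 1\leq j\leq n]$ be the standard graded polynomial ring, with homogeneous maximal ideal $\m$. Put $f_i=\sum_ja_{ij}z_j$ and $\alpha_i=\sum_ja_{ij}e_j$. The next result is the heart of the paper.

\begin{prop}\label{key}
There is a graded $A$-module $M$ of finite length, killed by $f_1,\dots,f_c$, such that
$$H_1(z;M)=\sum_i\alpha_iH_0(z;M)\quad\text{and}\quad H_2(z;M)\neq\sum_i\alpha_iH_1(z;M).$$
\end{prop}

\begin{proof}
Since $2c>n$, we can choose $u\geq1$ with $2cu\geq n(u+1)$. Let $m$, $E$ and $V$ be as in Lemma \ref{linear}. All tensor products in this proof are over $k$.

\textit{Step 1: an ambient module.} Take a vector space $C=C'\oplus C''$ with $\dim C'=(n-1)u$ and $\dim C''=u+1$. The choice of $u$ says that
$$c\cdot\dim C'\geq\binom n2\dim C''.$$
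So there are linear maps $\omega_1,\dots,\omega_c:C'\to\bigwedge^2U\tensor C''$ with
\begin{equation}\label{span}
\textstyle\sum_i\omega_i(C')=\bigwedge^2U\tensor C''.
\end{equation}
Extend them by zero on $C''$, and write $\omega_i=\sum_{j<t}(e_j\wedge e_t)\tensor\omega_i^{jt}$. The $\omega_i^{jt}$ are endomorphisms of $C$, and the product of any two of them is zero. In particular they commute. (Heitmann \cite{He} also uses square-zero operators to prescribe linear data freely.)

Let $Y=E\tensor C$, graded by $Y_s=E_s\tensor C$, with the $z_j$ acting on the first factor. Define the action of the $a_{ij}$ on $Y$ by comparing coefficients in
\begin{equation}\label{action}
\sum_ja_{ij}e_j=\sum_{j<t}(z_je_t-z_te_j)\,\omega_i^{jt}.
\end{equation}
These operators have degree $1$, and they commute with each other and with the $z_j$. So $Y$ is a graded $A$-module. Substituting $z_j$ for $e_j$ in (\ref{action}) shows that $f_iY=0$.

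Let $\omega_i$ act on $K(z;Y)=\bigwedge U\tensor E\tensor C$, by exterior multiplication on the first factor and through the $\omega_i^{jt}$ on the last. By the Leibniz rule, (\ref{action}) gives
\begin{equation}\label{homotopy}
\alpha_i=\partial\omega_i-\omega_i\partial\quad\text{as operators on }K(z;Y).
\end{equation}

\textit{Step 2: the choice of generators.} Let $G$ be the Grassmannian of subspaces $W\subset Y_0$ of dimension $m(n-1)u$. Consider two conditions on $W$:
\begin{enumerate}
\item[(a)] $\partial:U\tensor W\to Y_1$ is injective.
\item[(b)] $\bigwedge^2U\tensor W+\sum_i\omega_i(W)=\bigwedge^2U\tensor Y_0$.
\end{enumerate}
Each says that a map of vector bundles on $G$ is injective or surjective at the point $W$, so each is open. Since $\dim E_0=\dim C=m$, both $V\tensor C$ and $E_0\tensor C'$ are points of $G$. The first satisfies (a) by Lemma \ref{linear}(3). The second satisfies (b) by (\ref{span}). As $G$ is irreducible, some $W$ satisfies both conditions. Put
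$$M=W\oplus Y_1\oplus Y_2\oplus\cdots.$$
This is an $A$-submodule of $Y$, because all the variables raise degree.

\textit{Step 3: the first homology.} In internal degree $s$, the module $H_1(z;M)$ is the homology of
$$\textstyle\bigwedge^2U\tensor M_{s-2}\longrightarrow U\tensor M_{s-1}\longrightarrow M_s.$$
For $s=1$ it is zero by (a). For $s\geq3$ this complex is the same for $M$ as for $Y$, so its homology is zero by Lemma \ref{linear}(1).

Now let $v\in U\tensor M_1$ be a cycle. By Lemma \ref{linear}(1) again, $v=\partial w$ for some $w\in\bigwedge^2U\tensor Y_0$. By (b) we may write $w=w'+\sum_i\omega_i(x_i)$ with $w'\in\bigwedge^2U\tensor W$ and $x_i\in W$. The $x_i$ lie in homological degree $0$, so (\ref{homotopy}) gives
$$v=\partial w'+\sum_i\alpha_ix_i.$$
Here $w'$ and the $x_i$ belong to $K(z;M)$. This proves the first assertion.

\textit{Step 4: the second homology.} By (\ref{homotopy}), the $\alpha_i$ act as zero on $H_*(z;Y)$. So the map $H_2(z;M)\to H_2(z;Y)$ kills $\sum_i\alpha_iH_1(z;M)$. Its cokernel embeds in $H_2(z;Y/M)$, which is concentrated in internal degree $2$. By Lemma \ref{linear}(2), $H_2(z;Y)$ is nonzero in degree $m+1>2$. Hence the map is nonzero, and the second assertion follows.
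\end{proof}

\begin{thm}\label{decent}
Let $R=A_\m/(f_1,\dots,f_c)$ and $N=R/(z)$, and let $M$ be as in Proposition \ref{key}. Then $R$ is a complete intersection of codimension $c$, and
$$\dim M+\dim N=\dim R-(n-c).$$
Thus $M$ and $N$ intersect decently. However, $\Tor_1^R(M,N)=0$ and $\Tor_2^R(M,N)\neq0$.
\end{thm}

\begin{proof}
Modulo the $a_{ij}$ with $i\neq j$, the $f_i$ become the regular sequence $a_{11}z_1,\dots,a_{cc}z_c$. So $f_1,\dots,f_c$ is regular, and $\dim R=cn+n-c$. Also $\dim N=cn$ and $\dim M=0$. The statements on $\Tor$ follow from Lemma \ref{lowtor} and Proposition \ref{key}.
\end{proof}

\begin{rmk}
The inequalities $n\geq2$ and $2c>n$ exclude $c=1$, as (I) says they must. Every $c\geq2$ occurs. For $(n,c)=(3,2)$ we get a non-rigid pair in codimension two with $\dim M+\dim N<\dim R$.
\end{rmk}

\section{Complete intersections with isolated singularity}\label{4}

We keep the notation of Section \ref{3}. Polynomials of high order act as zero on $M$. We use this freedom twice: to cut $N$ down to finite length, and to remove the singularities away from the origin.

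We need the following form of Bertini's theorem, valid in every characteristic (\cite{Jou}, 6.3). Let $X$ be a smooth irreducible locally closed subvariety of a projective space over $k$. Then a general hyperplane section of $X$ is smooth of pure codimension one, and it is irreducible if $\dim X\geq2$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $(n,c)=(2,2)$ if $d=0$, and $(n,c)=(2d+1,d+1)$ otherwise. Then $n/2<c\leq n$ and $n-c=d$. Let $M$ be given by Proposition \ref{key}, and choose $s\geq2$ with $\m^sM=0$.

Let $h=h_1,\dots,h_{cn}$ be general forms of degree $s$ in $A$. They define a smooth projective complete intersection of dimension $n-1\geq1$, which is connected. So
$$X_0=V(h)\setminus\{0\}\subset\mathbb A^{cn+n}$$
is smooth and irreducible of dimension $n$. Since $A/(z)$ is a polynomial ring in $cn$ variables, the ideal $(h,z)$ is $\m$-primary. Hence $T=A_\m/(h)$ is a complete intersection of dimension $n$, the sequence $z$ is regular in $T$, and $N=T/(z)$ has finite length.

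Choose $t\geq3$ with $\m^t\subset\m^s(z)+(h)$, and let $P=A_t\oplus A_{t+1}$. For every variable $x$, the space $P$ contains $x^t$ and its products with all the variables. So $P$ embeds $\mathbb A^{cn+n}\setminus\{0\}$ as a locally closed subvariety of a projective space. The same is then true of $kf_i+P$. We apply Bertini's theorem to these linear systems in turn. This yields $F_i\in f_i+P$, for $1\leq i\leq c$, such that
$$X_i=X_0\cap V(F_1,\dots,F_i)$$
is smooth of pure dimension $n-i$, and irreducible if $n-i\geq1$.

Let $R=T/(F_1,\dots,F_c)$, the local ring of $V(h,F)$ at the origin. The description of $X_c$ gives $\dim R\leq d$, and Krull's height theorem gives $\dim R\geq d$. Thus $F$ is a regular sequence in $T$, and $R$ is a complete intersection of dimension $d$ with regular punctured spectrum. If $d\geq1$, then $R$ is Cohen--Macaulay, generically reduced and has one minimal prime, so it is a domain. If $d\geq4$, it is factorial by Grothendieck's theorem that a local complete intersection which is factorial in codimension at most three is factorial (\cite{Gr}, XI, 3.14).

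By the choice of $t$, in $T$ we have
$$F_i=\sum_j(a_{ij}+b_{ij})z_j\quad\text{with }b_{ij}\in\m^sT.$$
So $N$ is an $R$-module. The $h_i$ and the $b_{ij}$ act as zero on $M$. Therefore $M$ is an $R$-module too, and $a_{ij}+b_{ij}$ acts on it as $a_{ij}$ does. Lemma \ref{lowtor}, applied to the sequences $z$ and $F$ in $T$, and Proposition \ref{key} now give $\Tor_1^R(M,N)=0$ and $\Tor_2^R(M,N)\neq0$.
\end{proof}

The module $N$ in this proof is cyclic, a fact we use below.

\section{Applications and examples}\label{5}

\textbf{Torsion in tensor products.}

\begin{proof}[Proof of Theorem \ref{ideals}]
Let $R_0$, $M$ and $N=R_0/J_0$ be the ring and modules constructed in Section \ref{4} for $d=1$. Then $R_0$ is a Gorenstein domain. Choose an exact sequence
$$0\to\Omega\to R_0^b\to\Ext^1_{R_0}(M,R_0)\to0$$
and apply $\Hom_{R_0}(-,R_0)$. By duality we obtain an exact sequence
$$0\to R_0^b\to L\to M\to0,$$
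where $L=\Hom_{R_0}(\Omega,R_0)$ is torsion-free of rank $b$. It follows that $\Tor_1^{R_0}(L,N)=0$. So $L\tensor_{R_0}J_0$ embeds in $L$, and is torsion-free. On the other hand,
$$\Tor_1^{R_0}(L,J_0)\cong\Tor_2^{R_0}(L,N)\cong\Tor_2^{R_0}(M,N)\neq0.$$

It remains to turn $L$ into an ideal. The ring $R_0$ is the local ring at the origin of an integral affine curve. Let $K$ be its fraction field. Choose a polynomial $w$ that vanishes at the origin and vanishes to order exactly one at some other point of the curve. Eisenstein's criterion at that smooth point shows that $y^b-w$ is irreducible over $K$. Let $K'=K(\xi)$ with $\xi^b=w$, and identify the $b$-dimensional $K$-vector spaces $L\tensor_{R_0}K$ and $K'$. There is a nonzero $r\in R_0$ with $r\xi L\subset L$. Put
$$R=R_0[r\xi]\cong R_0[y]/(y^b-r^bw).$$
This is a one-dimensional local complete intersection domain with fraction field $K'$, and it is free over $R_0$. The module $L$ is a fractional ideal of $R$, so it is isomorphic to an ideal $I$. Let $J=J_0R\cong J_0\tensor_{R_0}R$. By flatness,
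$$\Tor_i^R(I,J)\cong\Tor_i^{R_0}(L,J_0)\quad\text{for all }i\geq0.$$
Hence $\Tor_1^R(I,J)\neq0$, while $I\tensor_RJ$ has positive depth. Over a Gorenstein ring of dimension one, such a module is reflexive.
\end{proof}

Adjoining variables and localizing gives the following.

\begin{cor}
In every positive dimension there is a local complete intersection domain with two ideals $I,J$ of infinite projective dimension such that $I$, $J$ and $I\tensor J$ are all maximal Cohen--Macaulay.
\end{cor}

\medskip
\textbf{Modules of finite projective dimension.}

The passage from $\Ext$ to $\Tor$ in the next proof is the classical one, as used by Jothilingam (\cite{Jo}).

\begin{cor}\label{pdtwo}
Let $R$ be the ring constructed in Section \ref{4}, with $d\geq2$. There are an $R$-module $L$ of projective dimension two, locally free on the punctured spectrum, and a module $M'$ of finite length with $\Tor_1^R(L,M')=0$ and $\Tor_2^R(L,M')\neq0$.
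\end{cor}

\begin{proof}
Let $G_\bullet$ be a resolution of $N$ by finite free modules. Since $N$ has grade $d\geq2$, dualizing gives an exact sequence
$$0\to G_0^*\to G_1^*\to G_2^*\to L\to0.$$
The complex $G_\bullet$ is locally split exact on the punctured spectrum, so $L$ is locally free there. With $M'=M^\vee$ we get
\begin{align*}
\Tor_1^R(L,M')&\cong\Ext^1_R(N,M^\vee)\cong\Tor_1^R(N,M)^\vee=0,\\
\Tor_2^R(L,M')&\cong\Hom_R(N,M^\vee)\cong(N\tensor_RM)^\vee\neq0.\qedhere
\end{align*}
\end{proof}

\medskip
\textbf{Non-admissible hypersurfaces.}

A complete hypersurface in a ramified regular local ring is cut out by two equations in an unramified one. In view of Theorem \ref{decent}, one might hope to disprove (I) for such rings by finding a similar gap at $\Tor_1$. This cannot be done with modules killed by the residue characteristic.

We use the change of rings sequence. If $R=T/(f)$ with $f$ a nonzerodivisor, then for $R$-modules $M,N$ there is an exact sequence
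\begin{equation}\label{change}
\Tor_{i+2}^T\to\Tor_{i+2}^R\to\Tor_i^R\to\Tor_{i+1}^T\to\Tor_{i+1}^R,
\end{equation}
where every term is evaluated at $(M,N)$.

\begin{prop}\label{ramified}
Let $R$ be any local hypersurface of residue characteristic $p>0$. Let $M,N$ be nonzero modules, killed by $p$, that intersect decently. If $\Tor_1^R(M,N)=0$, then $\Tor_i^R(M,N)=0$ for all $i>0$.
\end{prop}

\begin{proof}
We may assume that $R=T/(f)$ with $T$ complete and regular. By (I) and \cite{Li} we may also assume that $T$ is ramified and $R$ is singular. Cohen's theorem gives $T=Q/(p-g)$, where $(Q,\n)$ is a power series ring over a Cohen ring, $g\in\n^2$ and $g\notin(p)$. Lift $f$ to $\n^2$. After adding a suitable element of $(p-g)\n$, we may assume that $f\notin(p)$.

Write $N=G/\Omega$ with $G$ free over $Q$. Then $H=\Tor_1^Q(M,N)$ is the kernel of $M\tensor\Omega\to M\tensor G$. For $h\in\Ann M\cap\Ann N$ define
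$$B_h:M\tensor N\to H,\qquad x\tensor\bar y\mapsto x\tensor hy\quad(y\in G).$$
This map is well defined, linear in $h$, and natural in $M$ and $N$. For an ideal $\mathfrak a$ that kills $M$ and $N$, the presentation $N=(G/\mathfrak aG)/(\Omega/\mathfrak aG)$ shows that
$$\Tor_1^{Q/\mathfrak a}(M,N)=H\Big/\sum_{h\in\mathfrak a}\im B_h.$$
So our hypothesis says that $H=\im B_{p-g}+\im B_f$.

Given $x\in M\tensor N$, write $B_g(x)=B_{p-g}(y)+B_f(y')$. Map this equation to
$$\Tor_1^Q(M/\n M,N/\n N)=(M\tensor N)\tensor\n/\n^2,$$
where $B_h(x)$ becomes $x\tensor\bar h$. Since $f,g\in\n^2$ and $p\notin\n^2$, we find $y\in\n(M\tensor N)$. Thus $\im B_g\subset\n H+\im B_f$. By Nakayama's lemma, $H=\im B_p+\im B_f$.

This means that $\Tor_1^{R'}(M,N)=0$ for $R'=Q/(p,f)$, an equicharacteristic hypersurface of the same dimension as $R$. By (I), all positive $\Tor$ modules over $R'$ vanish. The change of rings spectral sequence for $Q\to R'$ then gives $\Tor_i^Q(M,N)\cong(M\tensor N)^{\binom2i}$.

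Let $q$ be the largest integer with $\Tor_q^T(M,N)\neq0$. Sequence (\ref{change}) for $Q\to T$ gives $\Tor_q^T\cong\Tor_{q+1}^Q$. So $q=1$ and $l(\Tor_1^T)=l(M\tensor N)$. In (\ref{change}) for $T\to R$, the map $M\tensor N\to\Tor_1^T$ is surjective, hence bijective. Therefore $\Tor_2^R=0$. Finally $\Tor_{i+2}^R$ embeds in $\Tor_i^R$ for every $i\geq0$, which finishes the proof.
\end{proof}

We close with two examples.

\begin{eg}\label{small}
Take $n=c=2$ and $u=1$ in Section \ref{3}. The ring is the localization at the origin of
$$k[a_{11},a_{12},a_{21},a_{22},z_1,z_2]/(a_{11}z_1+a_{12}z_2,\ a_{21}z_1+a_{22}z_2).$$
The module $E$ has Hilbert function $(3,2,1)$ and $\dim C=3$. So $M$ has Hilbert function $(3,6,3)$ and length $12$. It is not rigid against the maximal Cohen--Macaulay module $N=R/(z_1,z_2)$.
\end{eg}

\begin{eg}
There are ideals $I,J$ in an Artinian complete intersection $R'$ with $I\cap J=IJ$ and $\Tor_2^{R'}(R'/I,R'/J)\neq0$. Indeed, take $R,M,N$ from Section \ref{4} with $d=0$, and suppose that $M$ has $b$ generators. The ring $R'=R[y_1,\dots,y_b]/(y_1^2,\dots,y_b^2)$ is free over $R$ and maps onto the trivial extension $R\ltimes M$. Let $I$ be the kernel, and let $J=(z)R'$. Then $\Tor_i^{R'}(R'/I,R'/J)\cong\Tor_i^R(M,N)$ for all $i>0$.
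\end{eg}

\end{document}
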